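\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\sc Remark}
\newcommand{\R}{\mathbf{R}}

\begin{document}
\title{Signature, nullity and tree-like positive Hopf plumbing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
By a theorem of Liechti, plumbing positive Hopf bands along a tree gives a surface with $\sigma\ge\frac23 b_1$. We give a short proof without a case analysis: plumbing on further bands removes the nullity without changing the signature, and then it suffices to count negative eigenvalues. The argument yields the stronger, optimal bound $\sigma\ge\frac23(b_1+\eta)$, where $\eta$ is the nullity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tree-like positive Hopf plumbings}
Given a finite planar tree $\Gamma$, take one positive Hopf band for each vertex and plumb two bands together, in the sense of Stallings~\cite{Sta}, whenever their vertices are adjacent. The core curves of adjacent bands meet once, in the cyclic order prescribed by the embedding of $\Gamma$, and all other pairs of core curves are disjoint. The resulting Seifert surface is a \textit{tree-like positive Hopf plumbing}. We write $b_1$ for its first Betti number, and $\sigma$ and $\eta$ for the signature and the nullity of its symmetrised Seifert form. Signs are chosen so that a positive Hopf band has $\sigma=1$.

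\subsection{Signature}
For positive braid links, Feller bounded the signature from below by a positive multiple of the first Betti number~\cite{Fe}. Greene and Liechti improved the constant to one quarter~\cite{G-L}, and the optimal constant is conjectured to be one half. For trees, the optimal constant was found by Liechti.

\begin{thm}[{\cite[Theorem 1]{Li}}]
\label{main}
Every tree-like positive Hopf plumbing satisfies $\sigma\ge\frac23 b_1$.
\end{thm}

The proof in~\cite{Li}, which is the only one we are aware of, repeatedly cuts off a subtree while keeping track of the signature. The subtree is chosen according to seven cases. Five of them rest on checking that certain forms are positive definite. In the other two, a degenerate star appears and a separate change of basis is needed.

We avoid these distinctions by first making the tree larger. If the form is degenerate, a well-placed new leaf lowers the nullity and preserves the signature. Since $b_1$ goes up, it is enough to prove the bound for the new tree. Once the nullity is zero, only the negative eigenvalues matter, and for counting those, all trees with at most five vertices can be treated alike. Keeping track of the added leaves gives a stronger statement, which we have not seen in the literature.

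\begin{thm}
\label{nullity}
Every tree-like positive Hopf plumbing satisfies
$$\sigma\ge\tfrac23(b_1+\eta).$$
\end{thm}

Theorem~\ref{main} follows since $\eta\ge0$. For each value of $\eta$, equality holds in Theorem~\ref{nullity} for surfaces of arbitrarily large genus, see Remark~\ref{optimal}.

Both ingredients of the proof have predecessors. The eigenvalue count, Lemma~\ref{count}, is a special case of Shao's bound $\lambda_k\le\sqrt{\lfloor n/k\rfloor-1}$ for the $k$-th largest adjacency eigenvalue of a forest with $n\ge 2k$ vertices~\cite{Sh}, which follows earlier work of Hong~\cite{Ho}. We prove the case we need in full, using a standard way of cutting a tree into small pieces, compare~\cite[Section~4]{K-U}. Splitting off an indefinite plane, as we do in Lemma~\ref{leaf}, is a standard device, and it is applied to the degenerate star in Cases~3 and~5 of~\cite{Li}. Our contribution is to create such planes by adding vertices, so that degenerate subtrees never have to be identified.

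\section{Signature and nullity of tree-like Hopf plumbings}

For a finite forest $\Gamma$ with adjacency matrix $A_\Gamma$, let $V_\Gamma$ be the real vector space with the vertices as a basis, and equip it with the symmetric bilinear form
$$S_\Gamma=2I+A_\Gamma.$$
If $\Gamma$ is a tree, this is the symmetrised Seifert form of the plumbing in the basis of core curves, see~\cite[Section~2]{Li}. Indeed, each band gives a diagonal entry $2$, disjoint core curves give an entry $0$, and core curves that meet once give an entry $\pm1$. As $\Gamma$ has no cycles, the curves can be oriented so that all these signs are positive. This is the only topology we use.

For any forest, we write $b_1(\Gamma)$ for the number of vertices, and $\sigma(\Gamma)$, $\eta(\Gamma)$ and $n_-(\Gamma)$ for the signature, the nullity and the number of negative eigenvalues of $S_\Gamma$. Thus
$$\sigma(\Gamma)=b_1(\Gamma)-\eta(\Gamma)-2n_-(\Gamma).$$
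We need one lemma for each of the last two terms.

\begin{lem}
\label{leaf}
If $\Gamma$ is a tree with $\eta(\Gamma)>0$, then attaching a leaf to a suitable vertex gives a tree $\Gamma'$ with $\sigma(\Gamma')=\sigma(\Gamma)$ and $\eta(\Gamma')=\eta(\Gamma)-1$.
\end{lem}

\begin{lem}
\label{count}
Every finite forest $\Gamma$ satisfies $n_-(\Gamma)\le\frac16 b_1(\Gamma)$.
\end{lem}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{nullity}]
Starting from a tree $\Gamma$, apply Lemma~\ref{leaf} exactly $\eta(\Gamma)$ times. The resulting tree $\Gamma'$ has $b_1(\Gamma)+\eta(\Gamma)$ vertices, nullity zero and the same signature as $\Gamma$. By Lemma~\ref{count},
\[
\sigma(\Gamma)=b_1(\Gamma')-2n_-(\Gamma')\ge\tfrac23 b_1(\Gamma')=\tfrac23\bigl(b_1(\Gamma)+\eta(\Gamma)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{leaf}]
Choose a nonzero vector $z$ in the kernel of $S_\Gamma$. After scaling, some vertex $v$ has coefficient $1$ in $z$. Let $\Gamma'$ be obtained by attaching a leaf $w$ to $v$. Both $z$ and $w$ are orthogonal to $V_{\Gamma-v}$, the first because it lies in the kernel of $S_\Gamma$ and the second because its only neighbour is $v$. Replacing the basis vector $v$ by $z$ therefore gives orthogonal decompositions
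$$S_\Gamma\cong S_{\Gamma-v}\oplus(0)\qquad\text{and}\qquad
S_{\Gamma'}\cong S_{\Gamma-v}\oplus\begin{pmatrix}0&1\\1&2\end{pmatrix},$$
where the last summand is spanned by $z$ and $w$. This summand has determinant $-1$, so its signature and its nullity are both zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{count}]
First, let $T$ be a tree with at most five vertices. If $\lambda\neq0$ is an eigenvalue of $A_T$, then so is $-\lambda$, since $T$ is bipartite. The trace of $A_T^2$ is twice the number of edges, so $2\lambda^2\le\operatorname{tr}(A_T^2)\le8$. Hence $\lambda\ge-2$, and $n_-(T)=0$.

Now we use induction on the number of vertices of $\Gamma$. If no component has more than five vertices, then $n_-(\Gamma)=0$. Otherwise, choose a root in a component with at least six vertices. For a vertex $v$ of this component, let $\Gamma_v$ be the subtree formed by $v$ and its descendants. Take $v$ as far from the root as possible subject to $b_1(\Gamma_v)\ge6$. Then $\Gamma-v$ is the disjoint union of $\Gamma-\Gamma_v$ and of trees with at most five vertices, so $n_-(\Gamma-v)=n_-(\Gamma-\Gamma_v)$. Intersecting a negative definite subspace of $V_\Gamma$ with the hyperplane $V_{\Gamma-v}$ lowers its dimension by at most one. Thus, by the induction hypothesis,
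\[
n_-(\Gamma)\le1+n_-(\Gamma-\Gamma_v)\le1+\tfrac16\bigl(b_1(\Gamma)-6\bigr)=\tfrac16b_1(\Gamma).\qedhere
\]
\end{proof}

\begin{remark}
\label{optimal}
Both theorems are optimal, as a variant of the examples in~\cite{Li} shows. Let $m\ge k\ge1$. Take a tree $T$ with vertices $w_1,\dots,w_k$ and $m$ disjoint stars with four leaves each. Form a tree $\Gamma$ by joining the centre of the $j$-th star to $w_j$ if $j\le k$, and to $w_1$ if $j>k$.

Let $z_j$ be twice the centre of the $j$-th star minus the sum of its four leaves. This vector is orthogonal to all vertices of all stars, and in particular to itself. The space $V_\Gamma$ is the orthogonal direct sum of three subspaces. The first is spanned by the $4m$ leaves of the stars and is positive definite. The second is spanned by the $m-k$ vectors $z_j-z_1$ with $j>k$, and the form vanishes on it. The third is spanned by $z_1,\dots,z_k,w_1,\dots,w_k$ and carries the form
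$$\begin{pmatrix}0&2I\\2I&S_T\end{pmatrix}.$$
This form is nondegenerate and vanishes on a subspace of half the dimension, so it has signature zero. Altogether,
$$b_1(\Gamma)=5m+k,\qquad\eta(\Gamma)=m-k,\qquad\sigma(\Gamma)=4m.$$
Hence equality holds in Theorem~\ref{nullity}, and for $m=k$ also in Theorem~\ref{main}. The genus is at least $m$, since the stars provide $m$ disjoint pairs of core curves that meet exactly once.
\end{remark}

\begin{remark}
In~\cite{Li}, Theorem~\ref{main} is combined with a result on zeroes of the Alexander polynomial to show that the Coxeter transformation $C$ of a forest $\Gamma$ has at least $\frac23b_1(\Gamma)$ eigenvalues on the unit circle. For this application, Lemma~\ref{count} suffices. By A'Campo~\cite{AC},
$$\det(t^2I-C)=\prod_\lambda(t^2-\lambda t+1),$$
where $\lambda$ runs over the eigenvalues of $A_\Gamma$ with multiplicity. The two roots of a factor lie off the unit circle exactly when $|\lambda|>2$. Since the spectrum of $A_\Gamma$ is symmetric, there are $2n_-(\Gamma)$ such factors. Each eigenvalue of $C$ accounts for two roots, so $C$ has exactly $2n_-(\Gamma)\le\frac13b_1(\Gamma)$ eigenvalues off the unit circle.
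\end{remark}

\end{document}
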